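\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{mtheorem}{Theorem}
\newtheorem{mcorollary}[mtheorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{remarks}[lemma]{Remarks}

\newcommand\bG{{\mathbb G}}
\newcommand\bP{{\mathbb P}}
\newcommand\bQ{{\mathbb Q}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\cB{{\mathcal B}}
\newcommand\cE{{\mathcal E}}
\newcommand\cF{{\mathcal F}}
\newcommand\cH{{\mathcal H}}
\newcommand\cI{{\mathcal I}}
\newcommand\cL{{\mathcal L}}
\newcommand\cN{{\mathcal N}}
\newcommand\cO{{\mathcal O}}
\newcommand\cV{{\mathcal V}}
\newcommand\cW{{\mathcal W}}
\newcommand\pr{{\rm pr}}
\newcommand\N{{\rm N}}
\newcommand\Pic{{\rm Pic}}
\newcommand\Proj{{\rm Proj}}
\newcommand\Spec{{\rm Spec}}

\title{Group scheme actions on normal schemes}
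\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $G$ be a flat group scheme of finite type with connected fibers over a
noetherian scheme $S$. We show that every normal $G$-scheme of finite type is
covered by $G$-stable opens which are quasi-projective over $S$. For actions
with affine generic isotropy, we determine when such an open embeds
equivariantly in the projectivization of a linearized sheaf on an abelian
scheme. If $S$ is Nagata, it always has an equivariant projective completion.
This extends theorems of Sumihiro, Raynaud and Brion.
\end{abstract}

\section{Introduction and statement of the main results}

Two theorems describe the local structure of a normal variety $X$ on which a
connected algebraic group $G$ acts, over a field. First, $X$ is a union of
$G$-stable quasi-projective opens. Second, if $X$ is quasi-projective and
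geometrically irreducible, then it embeds equivariantly in $\bP(\cE)$ for some
$G$-linearized vector bundle $\cE$ on an abelian variety $G/H$. Both are due to
Sumihiro when $G$ is smooth and affine (see \cite{Sumihiro,Sumihiro-II}), and
to Brion in general (see \cite{Brion10} and \cite[Thms.~1, 2]{Brion}). The first
one also follows from \cite[Thm.~9]{Benoist}.

Less is known over a base scheme $S$. Raynaud obtained the first theorem for
smooth group schemes with connected fibers acting on smooth schemes over a normal
base (see \cite[V.3.14]{Raynaud}). Sumihiro obtained both for smooth affine group
schemes with connected fibers over a normal base, when $X$ is flat and its
fibers satisfy a normality condition (see \cite{Sumihiro-II}). For tori, there
is an \'etale local version in \cite[Thm.~20.1]{AHR}. The problem of passing to
general group schemes is raised in the introduction of \cite{Brion10}. In this
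article we solve it for the two theorems above.

Let $S$ be a noetherian scheme and $G$ a flat $S$-group scheme of finite type.
All schemes are separated, $G$-schemes are of finite type over $S$, and
(quasi-)projectivity is relative to $S$. We do not assume that $G$ is smooth or
affine, that $S$ is normal, or that $X$ is flat. We will prove:

\begin{mtheorem}\label{thm:cover}
If $G$ has connected fibers, then every normal $G$-scheme $X$ is covered by
$G$-stable quasi-projective opens. More precisely, $G \cdot U$ is
quasi-projective for every affine open $U \subset X$.
\end{mtheorem}

By an \emph{abelian quotient} of $G$, we mean a faithfully flat homomorphism
from $G$ to an abelian scheme over $S$.

\begin{mtheorem}\label{thm:model}
Assume that $S$ is integral and $G$ has connected fibers. Let $X$ be a normal
integral quasi-projective $G$-scheme which dominates $S$, and whose generic point
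has an affine isotropy group. Then the following are equivalent:
\begin{enumerate}
\item[{\rm (i)}] $X$ admits a $G$-equivariant immersion in $\bP(\cE)$, where
$\cE$ is a $G$-linearized coherent sheaf on an abelian quotient of $G$.
\item[{\rm (ii)}] $G$ has an abelian quotient whose kernel has an affine generic
fiber.
\end{enumerate}
If $S$ is regular of dimension at most $1$, then $\cE$ may be taken locally free.
\end{mtheorem}

Over a field, (ii) always holds. If moreover $X$ is geometrically irreducible,
then the isotropy groups become affine after dividing $G$ by the kernel of the
action (see \cite[Prop.~3.1.6]{Brion17}). So we recover the embedding theorem
recalled above. That theorem is stated in \cite{Brion} without geometric
irreducibility, but some such assumption is needed, see Remark \ref{rem:weil}.

Over a discrete valuation ring, (ii) may fail: consider the neutral component of
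the N\'eron model of an elliptic curve with bad reduction. Yet an equivariant
embedding in a projective scheme exists in all cases.

\begin{mtheorem}\label{thm:proj}
Assume that $S$ is Nagata (for example, excellent), and that $G$ has connected
fibers or is smooth. Then every normal quasi-projective $G$-scheme is a
schematically dense $G$-stable open of a projective $G$-scheme. If $G$ is smooth,
the latter may be taken normal.
\end{mtheorem}

Theorem \ref{thm:proj} fails for some flat group schemes over $\bZ$ which satisfy
neither assumption, see Remarks \ref{rem:sharp}. Earlier projective completions
over a base concern affine groups (see \cite{Sumihiro-II}, and \cite{Nath} for
reductive groups), or semi-abelian schemes and their N\'eron models, via
degeneration data (see \cite{FC,Kunnemann,MN}). The constructions for reductive
and semi-abelian groups also describe the boundary, which ours does not.

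For affine fibers, we obtain Sumihiro's embedding theorem with no further
assumption on $S$, $G$ or $X$:

\begin{mcorollary}\label{cor:lin}
Assume that $G$ has connected affine fibers, and let $X$ be a normal $G$-scheme.
Then every line bundle on $X$ has a $G$-linearizable positive power. If $X$ is
quasi-projective, it embeds equivariantly in $\bP(\cV)$ for some coherent
$G$-module $\cV$ on $S$.
\end{mcorollary}

Theorem \ref{thm:cover} is proved in \S\ref{subsec:cover}, Theorem
\ref{thm:model} and Corollary \ref{cor:lin} in \S\ref{subsec:model}, and Theorem
\ref{thm:proj} in \S\S\ref{subsec:groupoid}--\ref{subsec:proj}.

The proofs in \cite{Brion} reduce to smooth groups by dividing by a Frobenius
kernel, and then follow Raynaud in using the theorem of the square. Over a base,
Frobenius kernels need not be flat, and they do not exist in mixed
characteristic. We use these tools on the generic fiber only. On $X$ itself, we
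replace translations with averages over finite flat multisections of $G$, and the
theorem of the square with a quadratic relation between these averages
(Proposition \ref{prop:square}). For Theorem \ref{thm:proj}, we enlarge a linear
system by generic translation, in the spirit of Sumihiro's construction of
invariant valuations. This requires no linearization and works for smooth
groupoids. Non-smooth groups are then reached through Hilbert schemes of complete
intersections, a device due to Artin (see \cite[\S 6]{Artin}).

\section{Preliminaries}

\subsection{Conventions and quotient stacks}\label{subsec:conv}

Products are taken over $S$, and actions are denoted by $\alpha$. Algebraic
spaces are separated and of finite type. \emph{Ample} means ample relative to $S$
unless another base is indicated. A scheme is \emph{quasi-projective} if it has
an ample line bundle, and \emph{projective} if it is also proper. A \emph{power}
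is a positive tensor power. We write $L_x$ for the pull-back of a line bundle $L$
under a schematic point $x$, and $X_\sigma$ for the non-vanishing locus of a
section $\sigma$. An \emph{\'etale neighborhood} of $s \in S$ is an affine scheme,
\'etale over $S$, with a point above $s$ having the same residue field.

When $S$ is reduced, $K$ denotes the product of the residue fields of its generic
points. We say that $X$ is \emph{horizontal} if it is reduced and its generic
fiber $X_K$ is dense. This is preserved by \'etale base change. A divisor is
\emph{vertical} if its support does not meet $X_K$.

The fibers of $G$ are Cohen--Macaulay. If they are connected, then they are
geometrically irreducible, so that $G \times \Gamma$ is irreducible whenever
$\Gamma$ is. Thus, the irreducible components of any $G$-scheme are $G$-stable as
sets. In particular, a normal $G$-scheme is then a disjoint union of integral
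$G$-schemes, each of which is horizontal over the reduced closure of its image.

The quotient stack $[X/G]$ is algebraic and noetherian (see
\cite[10.13.1]{LMB}). Hence every $G$-linearized quasi-coherent sheaf on $X$ is
the union of its $G$-stable coherent subsheaves (see \cite[15.4]{LMB}). Since
$\alpha$ is flat, the dual of a linearized coherent sheaf is linearized.

We say that $X$ is \emph{$G$-normal} if $[X/G]$ is normal. This holds if $X$ is
normal, by faithful flatness; the converse is true if $G$ is smooth. Assume that
$S$ is Nagata and that $X$ is a schematically dense, $G$-normal open of a
$G$-scheme $Y$. Normalizing $[Y/G]$ then yields a $G$-normal scheme, finite over
$Y$, in which $X$ is still a schematically dense open. We call it the
\emph{$G$-normalization} of $Y$.

\subsection{Linearization of line bundles}

Let $G$ be a connected algebraic group over a field $k$, and $X$ a $G$-scheme. We
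will use the following known results.

\begin{enumerate}
\item[(F1)] $G$ has a connected affine normal subgroup scheme with quotient an
abelian variety (see \cite[9.2 Thm.~1]{BLR}).
\item[(F2)] In characteristic $p>0$, let $G_n$ be the $n$th Frobenius kernel,
where $n \gg 0$. Then $G/G_n$ is smooth and acts on
$X/G_n = (X,\cO_X^{G_n})$. The map $X \to X/G_n$ is a finite equivariant
homeomorphism, and the $p^n$th power of any line bundle on $X$ comes from
$X/G_n$ (see \cite[\S 2.4]{Brion}).
\item[(F3)] If $G$ is affine and $X$ is normal, then every line bundle has a
linearizable power (see \cite[Lem.~2.9]{Brion}).
\item[(F4)] If $G$ is smooth, $X$ is normal and $X = G \cdot U$ for an affine open
$U$, then every effective Weil divisor with support $X \setminus U$ is Cartier
(see \cite[Prop.~3.3]{Brion}).
\end{enumerate}

If $X$ is $G$-normal in (F2), then $X/G_n$ is normal. Indeed, its affine
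coordinate rings are the rings of functions on opens of $[X/G_n]$, and this stack
is smooth over $[X/G]$.

For a line bundle $L$ on $X$, define a line bundle $\Delta(L)$ on $G \times X$ by
\[ \Delta(L)_{(z,x)} := L_{zx} \otimes L_{z^{-1}x} \otimes L_x^{-2}. \]
A line bundle $M$ on a $G$-scheme is \emph{invariant} if
$\alpha^*M \cong \pr^*M$.

\begin{lemma}\label{lem:field}
Let $G$ be a connected algebraic $k$-group, $X$ a reduced $G$-scheme, and $L$ a
line bundle on $X$.
\begin{enumerate}
\item[{\rm (i)}] If an isomorphism $\theta : \alpha^*L \to \pr^*L$ is the identity
on $e \times X$, then some power of $\theta$ is a linearization. This also holds
when $X$ is a reduced algebraic space.
\item[{\rm (ii)}] If $X$ is $G$-normal, then some power of $\Delta(L)$ is
invariant for the action $g \cdot (z,x) = (z,gx)$.
\item[{\rm (iii)}] If $X$ is normal and $H \triangleleft G$ is affine with $G/H$
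an abelian variety, then some power of $L$ is $H$-linearizable.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The cocycle condition fails by a unit $u$ on $G \times G \times X$, equal to
$1$ on $e \times G \times X$ and on $G \times e \times X$. For $x \in X(\bar k)$,
the function $u(-,-,x)$ is a character of $(G \times G)_{\bar k, {\rm red}}$ by
Rosenlicht's unit theorem, and hence equals $1$. So $u-1$ is nilpotent. In
characteristic $0$, this gives $u = 1$, as $G \times G \times X$ is reduced. In
characteristic $p$, it gives $u^{p^r} = 1$ for $r \gg 0$.

(ii) By (F2), we may assume that $X$ is normal. Let $f : G \to A$ be a quotient
as in (F1). By (F3), we may assume that $L$ is linearized for the kernel of $f$.
Then $\alpha^*L$ descends to a line bundle $\cN$ on $A \times X$. With $a = f(z)$
and $b = f(g)$, we have
\[ \Delta(L)_{(z,gx)} = \cN_{(b+a,x)} \otimes \cN_{(b-a,x)} \otimes
\cN_{(b,x)}^{-2} \cong \cN_{(a,x)} \otimes \cN_{(-a,x)} \otimes \cN_{(0,x)}^{-2}
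= \Delta(L)_{(z,x)}, \]
by the theorem of the cube for the abelian scheme $A \times X \to X$, applied to
$(a,-a,b)$.

(iii) Let $\pi : A' = G/H^0 \to A = G/H$ be the natural isogeny. As above, we may
assume that $\alpha^*L$ descends to $\cN$ on $A' \times X$. This line bundle is
$G$-linearized for the action induced by $g \cdot (g',x) = (g'g^{-1},gx)$. So its
norm $\cN'$ on $A \times X$ is $G$-linearized, and $\cN'|_{0 \times X}$ is
$H$-linearized. By the theorem of the cube, multiplication by $n \geq 1$ on an
abelian scheme acts bijectively on $\Pic \otimes \bQ$; hence so does any isogeny.
Since the composition of $\pi^*$ and the norm is the multiplication by
$\deg(\pi)$, it follows that $\pi^*\cN' = \cN^{\deg(\pi)}$ up to torsion. It
remains to restrict to $0 \times X$.
\end{proof}

We now return to a general base.

\begin{lemma}\label{lem:extend}
Assume that $S$ is reduced and $G$ has connected fibers. Let $X$ be a normal
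horizontal $G$-scheme, $H \subset G$ a flat closed subgroup scheme, and $D$ a Weil
divisor on $X$. Given an $H_K$-linearization of $\cO_X(D)_K$, the induced
linearization of $\cO_X(mD)_K$ extends to an $H$-linearization of $\cO_X(mD)$ for
some $m \geq 1$.
\end{lemma}

\begin{proof}
Let $j : X_K \to X$ be the inclusion. The $H$-linearized sheaf $j_*\cO_X(D)_K$ has
an $H$-stable coherent subsheaf containing $\cO_X(D)$. The bidual of this subsheaf
is $\cO_X(D+E)$ for some vertical divisor $E$, and the given linearization extends
to it. Taking duals and reflexive tensor products, we are reduced to showing that
for any vertical prime divisor $\Gamma$, the ideal $\cO_X(-m\Gamma)$ is $G$-stable
for some $m \geq 1$.

For this, we may assume that $S$ is affine. Choose a non-zero-divisor
$\pi \in \cO(S)$ which vanishes on $\Gamma$, say with order $m$. The zero scheme
of $\pi$ in $X$ is $G$-stable, and $\Gamma$ is one of its irreducible components.
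Hence the complement $X'$ of the other components is a $G$-stable open. As $X$ is
normal, $\cO_X(-m\Gamma)$ consists of the functions whose restriction to $X'$ lies
in $\pi\cO_{X'}$. This ideal is $G$-stable.
\end{proof}

\subsection{Multisections and norms}\label{subsec:multi}

A \emph{multisection} of $G$ is a finite locally free $S$-scheme $Z$ of constant
degree $d \geq 1$, with an $S$-morphism $Z \to G$. It is \emph{regular} if this
morphism is a regular closed immersion. The inverse and the multiplication of $G$
yield multisections $Z^{-1}$ and $Z'Z$, with underlying schemes $Z$ and
$Z' \times Z$. We set $Z^{\pm} := Z \sqcup Z^{-1}$.

For a $G$-scheme $X$, both maps $\alpha_Z, \pr : Z \times X \to X$ are finite
locally free. Given a line bundle $L$ on $X$, let $\N_Z(L)$ be the norm of
$\alpha_Z^*L$ along $\pr$. It is ample if $L$ is (see \cite[II.6.6.1]{EGA}). The
operators $\tau_Z := \frac{1}{d}\N_Z$ on $\Pic(X) \otimes \bQ$, written
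additively, satisfy $\tau_Z \tau_{Z'} = \tau_{Z'Z}$ and fix the linearizable
classes. We also set
\[ B_Z(L) := \N_{Z^{\pm}}(L) \otimes L^{-2d}. \]
This is the norm of the pull-back of $\Delta(L)$ to $Z \times X$. So Lemma
\ref{lem:field} (i) and (ii) yield:

\begin{lemma}\label{lem:generic}
If $G$ has connected fibers and $X$ is horizontal and $G$-normal, then
$B_Z(L)$ has a $G_K$-linearizable power for every line bundle $L$ on $X_K$.
\end{lemma}

If $X$ is normal, then $\N_Z$ and $\tau_Z$ are also defined on Weil divisors.
Indeed, $\alpha_Z$ and $\pr$ preserve the codimension of points. So
$\alpha_Z^*D$ is Cartier above the complement of a closed subset of codimension at
least $2$ in $X$, and we may take its norm there. These operators preserve linear
equivalence, and $\N_Z(D) \sim dD$ if $\cO_X(D)$ is linearizable. If $D$ is zero
on an open $U$, then $\N_Z(D)$ is zero on the open
\[ U_Z := X \setminus \pr(\alpha_Z^{-1}(X \setminus U))
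= \{ x \in X \mid Z \cdot x \subset U \}. \]

\begin{lemma}\label{lem:multi}
Assume that $G$ has connected fibers.
\begin{enumerate}
\item[{\rm (i)}] Let $s \in S$ and let $\Omega \subset G_s$ be a non-empty open.
Over some \'etale neighborhood of $s$, there is a regular multisection $Z$ with
$Z_s \subset \Omega$.
\item[{\rm (ii)}] Let $Z$ be a regular multisection of degree $d$. Then the
section $[Z]$ of ${\rm Hilb}^d_{G/S}$ lies in an open subspace $\cH$ which is
smooth over $S$, has geometrically connected fibers, and is stable under left and
right translations.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Lift a system of parameters of $G_s$ at a closed point $g \in \Omega$. Near
$g$, the lifts define a regularly immersed subscheme of $G$, flat and quasi-finite
over $S$. Over an \'etale neighborhood, it has a finite open and closed part whose
fiber is supported at $g$ (see \cite[IV.11.3.8, IV.18.5.11]{EGA}).

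(ii) The Hilbert functor is a separated algebraic space of finite type (see
\cite{Rydh}). The regularly immersed subschemes form an open subspace (see
\cite[IV.19.2.4]{EGA}). It is smooth, since such a subscheme over an artinian
local ring is lifted by lifting a regular sequence at each of its points. Let
$\cH$ be the union of those connected components of its fibers that meet $[Z]$.
This is open (see \cite[IV.15.6.5]{EGA} and \cite[\S 2.2]{Romagny}), and stable
under translations as $G$ has connected fibers.
\end{proof}

The next lemma is a form of the theory of content ideals; compare
\cite[I.3.3]{RG}.

\begin{lemma}\label{lem:content}
Let $Y$ be a noetherian scheme and $q : Y' \to Y$ a morphism of algebraic spaces
with non-empty geometrically connected fibers, which is either smooth or a base
change of $G \to S$. Let $\cF$ be a quasi-coherent sheaf on $Y$ and
$\cW \subset q^*\cF$ a coherent subsheaf. Then there is a smallest quasi-coherent
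subsheaf $\cV \subset \cF$ such that $\cW \subset q^*\cV$, and it is coherent.
\end{lemma}

We call $\cV$ the \emph{content} of $\cW$.

\begin{proof}
We may assume that $\cF$ is coherent. The construction below commutes with
\'etale base change. So we may assume by descent that $Y'$ has a regularly
immersed closed subscheme $Z$, finite and faithfully flat over $Y$. Its
infinitesimal neighborhoods $q_n : Z_n \to Y$ are finite locally free. Let $\cV$
be the sum over $n$ of the images of the contraction maps
\[ q_{n*}(\cW|_{Z_n}) \otimes (q_{n*}\cO_{Z_n})^{\vee} \longrightarrow \cF. \]
Then $\cV \subset \cV'$ whenever $\cW \subset q^*\cV'$. The map
$\cW \to q^*(\cF/\cV)$ vanishes on each $Z_n$, and hence near $Z$ by Krull's
intersection theorem. The associated points of $q^*(\cF/\cV)$ are generic points
of fibers of $q$, since these fibers are Cohen--Macaulay (see
\cite[IV.3.3.1]{EGA}). As the fibers are irreducible, these points lie in every
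neighborhood of $Z$. So the map is zero.
\end{proof}

\section{Proofs of the main results}

\subsection{A substitute for the theorem of the square}

\begin{proposition}\label{prop:square}
Assume that $S$ is reduced and $G$ has connected fibers. Let $X$ be a normal
horizontal $G$-scheme, and $D$ a Weil divisor which is $\bQ$-Cartier on $X_K$.
Then for all multisections $Z$ and $Z'$, we have
\[ (\tau_{Z'} - 1)(\tau_{Z^{\pm}} - 1) D \sim_{\bQ} 0. \]
\end{proposition}

\begin{proof}
We may assume that $L := \cO_X(D)_K$ is invertible. The divisor
$E := \N_{Z^{\pm}}(D) - 2dD$, where $d = \deg(Z)$, satisfies
$\cO_X(E)_K \cong B_Z(L)$. By Lemmas \ref{lem:generic} and \ref{lem:extend},
$\cO_X(mE)$ is $G$-linearizable for some $m \geq 1$. Hence
$\tau_{Z'}E \sim_{\bQ} E$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:cover}}\label{subsec:cover}

The subset $G \cdot U$ is open and $G$-stable, so we may assume that it equals
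$X$. Then $U$ is dense, and its complement has pure codimension $1$ (see
\cite[IV.21.12.7]{EGA}). Thus, it suffices to prove the following extension of
\cite[V.3.10]{Raynaud} and \cite[Prop.~3.3]{Brion}.

\begin{proposition}\label{prop:ample}
Assume that $G$ has connected fibers. Let $X$ be a normal $G$-scheme, $U$ an
affine open with $X = G \cdot U$, and $D$ an effective Weil divisor with support
$X \setminus U$. Then some positive multiple of $D$ is an ample Cartier divisor.
\end{proposition}

\begin{proof}
By \S\ref{subsec:conv}, we may assume that $S$ is reduced and affine, and $X$ is
horizontal. Then $D$ is $\bQ$-Cartier on $X_K$, by (F4) applied to $X_K$ in
characteristic $0$, and to its quotient (F2) in positive characteristic.

Let $x \in X$ be a closed point, with image $s \in S$. For any open $U'$ with
$x \in G \cdot U'$, the condition $g x \in U'$ defines a dense open of
$G_{\kappa(x)}$. As $\kappa(x)/\kappa(s)$ is finite, this open contains the
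preimage of a dense open of $G_s$. So by Lemma \ref{lem:multi}, over an \'etale
neighborhood of $s$ there is a multisection $Z$ such that
$x \in V := U_{Z^{\pm}}$. Likewise, we may assume that there is a multisection
$Z'$ such that $x \in (U \cap V)_{Z'}$. Set $\tau := \tau_{Z^{\pm}}$.

We first show that \emph{$D$ is $\bQ$-Cartier}. By Proposition \ref{prop:square},
\[ D \sim_{\bQ} \tau D + \tau_{Z'} D - \tau_{Z'} \tau D. \]
The three divisors on the right are zero on $V$, $U_{Z'}$ and $V_{Z'}$
respectively, hence near $x$. So a multiple of $D$ is Cartier at $x$, and this
descends from the \'etale neighborhood. As $X$ is noetherian, we may now assume
that $L := \cO_X(D)$ is invertible.

Next, we show that over our \'etale neighborhood, \emph{some power of $L$ has a
section whose non-vanishing locus is affine and contains $x$}. The norm of the
canonical section of $L$ is a section $\sigma$ of $M := \N_{Z^{\pm}}(L)$ with
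$X_\sigma = V$. The scheme $Z^{\pm} \times V$ is the non-vanishing locus of
$\pr^*\sigma$ in the affine scheme $\alpha_{Z^{\pm}}^{-1}(U)$. So it is affine,
and $V$ is affine by Chevalley's theorem.

Cover $G$ by finitely many affine opens $G_i$. On $G_i \times V$, the sheaf
$\alpha^*L^{-1}$ is generated by finitely many sections. Thus, there exists $m$
such that for all $i$, the sections of $\pr^*M^m \otimes \alpha^*L^{-1}$ over
$G_i \times X$ generate it on $G_i \times V$. Now let $Y$ be any multisection.
As $Y$ is affine, the global sections of $\pr^*M^m \otimes \alpha_Y^*L^{-1}$
generate it on $Y \times V$. By graded prime avoidance, some power of this bundle
has a section which vanishes at none of the finitely many points above $x$. Take
its norm, and set $c := m \deg(Z^{\pm})$. We see that some positive multiple of
\[ c\, \tau L - \tau_Y L \in \Pic(X) \otimes \bQ \]
is represented by a line bundle having a section which does not vanish at $x$.
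The integer $c$ is independent of $Y$.

We apply this to $Y = (Z^{\pm})^n$ with $n > c$. Since $(\tau-1)^2 L = 0$ by
Proposition \ref{prop:square}, we have $\tau_Y L = \tau^n L = n \tau L - (n-1)L$.
Therefore,
\[ (n-1) L = (n-c)\, \tau L + (c\, \tau L - \tau_Y L). \]
So a power of $L$ has a section $\sigma^a \sigma'$ with $a \geq 1$ and
$\sigma'(x) \neq 0$. Its non-vanishing locus is $V_{\sigma'}$, which is affine.

Finally, we return to the original base. The algebra
$R := \bigoplus_{n \geq 0} H^0(X,L^n)$ commutes with flat base change. By the
preceding step, the canonical map $X \to \Proj(R)$ is everywhere defined.
Moreover, after an \'etale base change, it is an isomorphism above a neighborhood
of the image of any given closed point. By descent it is an open immersion, and
$L$ is ample.
\end{proof}

\begin{remark}
In contrast to (F4), $D$ need not be Cartier. Let
$S = \Spec\, {\mathbb F}_p[[t]]$ and let $G \subset \bG_{a,S}^2$ be defined by
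$v^p = tu$. Then $X := G$ is normal and $U := X_u$ satisfies $G \cdot U = X$. The
complement of $U$ is the zero section. It is regular and passes through the
singular point of $X$, hence is not Cartier.
\end{remark}

\subsection{Proofs of Theorem \ref{thm:model} and Corollary \ref{cor:lin}}
\label{subsec:model}

For the corollary, we may assume that $S$ is integral and $X$ is horizontal. The
first assertion follows from (F3) and Lemma \ref{lem:extend}. For the second one,
take for $\cV$ a sufficiently large $G$-stable coherent subsheaf of the direct
image of a very ample linearized line bundle.

We now show that \emph{{\rm (i)} implies {\rm (ii)}} in Theorem \ref{thm:model}.
Let $X \subset \bP(\cE) \to A = G/H$ be as in (i), and let $N$ be the largest
anti-affine subgroup of $H_K$. Then $H_K/N$ is affine, and $N$ is central in $G_K$
(see \cite[III.3.8]{DG}). Since $N$ acts trivially on every linear
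representation, it acts trivially on the fiber $X_0$ of $X_K \to A_K$ at the
origin. As $N$ is central and $G_K \times X_0 \to X_K$ is faithfully flat, $N$
acts trivially on $X_K$. So $N$ is contained in the generic isotropy group, which
is affine. Thus, $N$ is trivial and $H_K$ is affine.

To show that \emph{{\rm (ii)} implies {\rm (i)}}, we adapt the morphism to the
Picard scheme used in \cite[\S 3.3]{Brion}. Let $f : G \to A$ be an abelian
quotient whose kernel $H$ has an affine generic fiber, and let $L$ be ample on
$X$. By Lemmas \ref{lem:field} (iii) and \ref{lem:extend}, we may assume that $L$
is $H$-linearized. Then $\alpha^*L$ descends to a line bundle $\cN$ on
$A \times X$. We view it as a family of line bundles $\cN_x$ on $A$. By
construction, $\cN_{gx} \cong t_{f(g)}^*\cN_x$ for all schematic points $g$, $x$,
where $t_a$ denotes the translation by $a$. Let $\hat A$ be the dual abelian
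scheme (see \cite[I.1.9]{FC}). Define a homomorphism
$\lambda : A \times X \to \hat A \times X$ over $X$ and a morphism
$\psi : X \to \hat A$ by
\[ \lambda_x(a) := t_a^*\cN_x \otimes \cN_x^{-1}, \qquad
\psi(x) := \cN_x \otimes [-1]^*\cN_x^{-1}. \]
Then $\lambda_{gx} = \lambda_x$ and $\psi(gx) = \psi(x) + 2\lambda_x(f(g))$.

We claim that \emph{$\lambda$ is an isogeny}. Since
$\deg(\lambda_x) = \chi(\cN_x)^2$ is constant, it suffices to check this at a
geometric generic point $x$. The orbit map of $x$ is an affine morphism followed
by an immersion, so $f^*\cN_x$ is ample. Let $B$ be the reduced neutral component
of the kernel of $\lambda_x$. Then $\cN_x|_B$ is algebraically trivial, and hence
the associated $\bG_m$-torsor is an algebraic group, extension of $B$ by $\bG_m$.
Its pull-back to $f^{-1}(B)$ is an algebraic group which is quasi-affine by
ampleness, and hence affine (see \cite[VIB.11.11]{SGA3}). As this group maps onto
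$B$, we get $B = 0$. This proves the claim.

So there are an integer $n \geq 1$ and a unique homomorphism $\mu$ over $X$ with
$\mu \lambda = [n]$. By uniqueness, $\mu_{gx} = \mu_x$. The morphism
$\varphi : X \to A$, $x \mapsto \mu_x(\psi(x))$ then satisfies
\[ \varphi(gx) = \varphi(x) + 2n f(g). \]
In other words, $\varphi$ is equivariant for the abelian quotient $f' := 2nf$.
The kernel $H'$ of $f'$ has an affine generic fiber, so we may assume as above
that $L$ is $H'$-linearized. Let $Y := \varphi^{-1}(0)$. The base change of
$\varphi$ under $f'$ is the projection $G \times Y \to G$, and
$G \times Y \to X$ is an $H'$-torsor. Hence the pull-back of $L|_Y$ descends to a
$G$-linearized line bundle $M$ on $X$, ample relative to $\varphi$. For
$r \gg 0$, any sufficiently large $G$-stable coherent subsheaf
$\cE \subset \varphi_*M^r$ yields an equivariant immersion $X \to \bP(\cE)$.

If $S$ is regular of dimension at most $1$, then $\cE$ is flat over $S$, as it has
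no $\cO_S$-torsion. By equivariance, $f'^*\cE$ is the pull-back of a coherent
sheaf on $S$. That sheaf is flat, and hence $\cE$ is locally free.

\begin{remark}\label{rem:weil}
The assumption on the isotropy group cannot be replaced with faithfulness, even
over a field. Let $k'/k$ be a separable quadratic extension, $E$ an elliptic curve
over $k'$ with conjugate $E'$, and $G$ the Weil restriction of $E$. Then $G$ acts
faithfully on $X := E$, viewed as a normal projective $k$-variety. We have
$G_{k'} = E \times E'$ and $X_{k'} = E \sqcup E'$, with isotropy groups $E'$ and
$E$. So an equivariant morphism $X \to G/H$ exists only for $H = G$. As the linear
representations of $G$ are trivial, (i) fails, whereas (ii) holds.
\end{remark}

\subsection{Completions for smooth groupoids}\label{subsec:groupoid}

The following result, for $T = S$ and $R = G$, is Theorem \ref{thm:proj} for
smooth groups with connected fibers. Ampleness is relative to $T$ in this
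subsection.

\begin{proposition}\label{prop:groupoid}
Let $T$ be a noetherian Nagata scheme, and $s,t : R \to T$ a groupoid in algebraic
spaces such that $s$ is smooth with geometrically connected fibers. Let
$f : Y \to T$ be a normal scheme of finite type with an action
$\alpha : R \times_s Y \to Y$ and an ample line bundle $L$. Then $Y$ is a dense
open of a normal projective $T$-scheme $\bar Y$ to which the action extends.
Moreover, a power of $L$ extends to an ample line bundle on $\bar Y$.
\end{proposition}

\begin{proof}
We replace $L$ with a power whenever convenient. Choose a normal projective
completion $Y_0$ of $Y$ and an ample extension $L_0$ of $L$.

We first arrange that \emph{$\alpha^*L \otimes \pr^*L^{-1}$ extends to a line
bundle $\delta$ on $R \times_s Y_0$}. Choose a coherent extension. By the
flattening theorem \cite[I.5.2.2]{RG}, its strict transform is flat over $Y_0$
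after a blow-up of $Y_0$ with center outside $Y$. We normalize this blow-up; a
power of $L$ still has an ample extension. The flat sheaf so obtained is
invertible at the generic point of each fiber of $R \times_s Y_0 \to Y_0$, since
these fibers are reduced. Now on a smooth scheme over a normal base, a reflexive
sheaf of rank $1$ which is invertible at the generic points of all fibers is
invertible (the Ramanujam--Samuel theorem, \cite[IV.21.14.1, IV.21.14.3]{EGA}).
So we may take the bidual for $\delta$. After twisting by a line bundle from
$Y_0$, we may assume that the trivialization of $\delta$ along the unit section
extends from $Y$ to $Y_0$.

By a \emph{test point}, we mean a discrete valuation ring $O$ over $T$ together
with a $T$-morphism $y$ from its generic point to $Y$. Then $y$ extends to $Y_0$,
so that $L_0$ defines an $O$-lattice $L_0(y)$ in the line $L_y$. For any
$g \in R(O)$ whose source is the given point of $T(O)$, we get a test point $gy$
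and a lattice $\delta(g,y) \subset L_{gy} \otimes L_y^{-1}$. We have
\begin{equation}\label{eq:cocycle}
\delta(hg,y) = \delta(h,gy) \, \delta(g,y).
\end{equation}
Indeed, let $h$ vary in the smooth $O$-space of arrows with source $t(g)$. Both
sides define line bundles on this space, which agree on the generic fiber. As the
special fiber is integral, they differ by a multiple of it. This multiple is zero,
since they agree along the unit section.

Next, \emph{we construct a linear system}. As $s$ has connected fibers, $\delta$
is numerically trivial on the fibers of $R \times_s Y_0 \to R$. Thus, the line
bundle on $R \times_t Y_0$ with fiber $\delta_{(g^{-1},y')} \otimes (L_0)_{y'}$ at
$(g,y')$ is ample relative to $R$. We may assume that it is very ample. Its
pull-back under the dense open immersion
\[ R \times_s Y \longrightarrow R \times_t Y_0, \quad (g,y) \longmapsto (g,gy) \]
is $\pr^*L$. So its direct image on $R$ is a coherent subsheaf
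$\cW \subset s^*f_*L$. By \eqref{eq:cocycle}, the lattice generated by $\cW$ at
$(g,y)$ is
\[ \Lambda_g(y) := \delta(g,y)^{-1} L_0(gy) \subset L_y. \]
Let $\cV \subset f_*L$ be the content of $\cW$ (Lemma \ref{lem:content}).
Restricting to the unit section, we see that $\cV$ generates $L$ and defines an
immersion $Y \to \bP(\cV)$. For a test point $(O,y)$, let
$\Lambda(y) \subset L_y$ be the lattice generated by $\cV$.

We claim that \emph{$\Lambda_g(y) \subset \Lambda(y) \otimes O'$ for every
extension of discrete valuation rings $O'/O$ and every $g \in R(O')$ with the
given source, and equality holds for some $(O',g)$}. The inclusion follows from
$\cW \subset s^*\cV$. For the equality, let $R_O := R \times_s \Spec(O)$. Let $O'$
be the local ring of an \'etale chart of $R_O$ at a generic point of the special
fiber, and $g$ the tautological point. Since $O'/O$ has ramification index $1$, we
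have $\Lambda_g(y) = \Lambda' \otimes O'$ for a lattice
$\Lambda' \subset \Lambda(y)$. Let $\cV' \subset \cV$ be the quasi-coherent
subsheaf of sections whose value at $y$ lies in $\Lambda'$. The map
\[ \cW|_{R_O} \longrightarrow (\Lambda(y)/\Lambda') \otimes_O \cO_{R_O} \]
vanishes at the generic point of the special fiber, and its target has no other
associated point. So it is zero. By flatness of $s$, this means that
$\cW \subset s^*\cV'$. Hence $\cV' = \cV$ and $\Lambda' = \Lambda(y)$, as claimed.

By \eqref{eq:cocycle}, we have $\Lambda_g(hy) = \delta(h,y) \Lambda_{gh}(y)$.
Together with the claim, this yields
\begin{equation}\label{eq:invariant}
\Lambda(hy) = \delta(h,y) \, \Lambda(y).
\end{equation}

Finally, \emph{we extend the action}. Let $\bar Y$ (resp.~$Y_1$) be the
normalization of the closure of $Y$ in $\bP(\cV)$ (resp.~in
$Y_0 \times_T \bP(\cV)$), and let $\bar L$ (resp.~$L_1$) be the pull-back of
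$\cO(1)$. The surjection $t^*\cV \to \alpha^*L$ on $R \times_s Y$ extends to a
surjection
\[ t^*\cV \longrightarrow \delta \otimes \pr^*L_1 \]
on the normal space $R \times_s Y_1$. Indeed, \eqref{eq:invariant} asserts this
after pull-back to any discrete valuation ring whose generic point maps to
$R \times_s Y$. This gives regularity in codimension $1$, hence everywhere, and
then surjectivity at every point (see \cite[II.7.1.7]{EGA}). By normality,
$\alpha$ therefore extends to a morphism $\beta : R \times_s Y_1 \to \bar Y$ with
$\beta^*\bar L = \delta \otimes \pr^*L_1$. This line bundle is numerically
trivial on the fibers of $\nu : R \times_s Y_1 \to R \times_s \bar Y$. So $\beta$
contracts these fibers. As $\nu$ is proper and $\nu_*\cO = \cO$, it follows that
$\beta$ factors through $\nu$ (see \cite[II.8.11.1]{EGA}). The resulting morphism
is an action by density.
\end{proof}

\subsection{Proof of Theorem \ref{thm:proj}}\label{subsec:proj}

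We assume that $S$ is Nagata. Completions will be built over \'etale
neighborhoods and then glued, one stratum of $S$ at a time. Two lemmas prepare
the gluing.

Let $X$ be a $G$-scheme with an ample line bundle $L$. A \emph{polarized
completion} of $(X,L)$ is a projective $G$-scheme $\bar X$ containing $X$ as a
schematically dense $G$-stable open, with an ample extension $\bar L$ of some
power $L^m$. It is \emph{adapted} to $\sigma \in H^0(X,L)$ if $\sigma^m$ extends
to a section of $\bar L$ which vanishes at each point of $\bar X \setminus X$.

\begin{lemma}\label{lem:adapt}
Assume that $S$ is affine and $G$ has connected fibers. Let $(\bar X,\bar L)$ be a
polarized completion of $(X,L)$, and let $\sigma_1,\ldots,\sigma_r \in H^0(X,L)$
have affine non-vanishing loci. Then there is a polarized completion adapted to
all $\sigma_i$, of the form $(\bar X', \pi^*\bar L^a \otimes M)$, where
$\pi : \bar X' \to \bar X$ is an equivariant morphism extending the identity of
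$X$, and $M$ is $G$-linearized.
\end{lemma}

\begin{proof}
Let $j : X \to \bar X$ be the inclusion, and $\cI$ the ideal of the reduced
boundary. After taking powers, we may assume that $\bar L|_X = L$ and that
$\bar L$ and $\cI \bar L$ are globally generated, the latter by finitely many
sections $u_l$. On the affine scheme $X_{\sigma_i}$, the section $\sigma_i$ is a
linear combination of the $u_l$. Clearing denominators, we get for some $k \geq 2$
\[ \sigma_i^k = \sum_l u_l \rho_{il}, \qquad \rho_{il} \in H^0(X,L^{k-1}). \]
Let $I \subset j_*\cO_X$ be the coherent subsheaf such that
$I \otimes \bar L^{k-1}$ is generated by the $\rho_{il}$ and by
$H^0(\bar X,\bar L^{k-1})$. Its powers $I^n$ are taken in the algebra $j_*\cO_X$.

The line bundle $\pr^*\bar L^k \otimes \alpha^*\bar L^{1-k}$ on $G \times \bar X$
is numerically equivalent to $\pr^*\bar L$ on the fibers over $G$, and hence is
ample relative to $G$. As $I^n \otimes \bar L^{(k-1)n}$ is globally generated, it
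follows that for $n \gg 0$,
\begin{equation}\label{eq:gen}
\alpha^*(I^n) \otimes \pr^*\bar L^{kn-1}
\text{ is generated by its direct image on } G.
\end{equation}
Let $J \subset j_*\cO_X$ be the content of
$\alpha^*(I^n) \subset \pr^*j_*\cO_X$. The sections $v$ of $j_*\cO_X$ such that
$\alpha^*v \in \pr^*J$ form a $G$-stable quasi-coherent subsheaf of $J$ containing
$I^n$. By minimality it equals $J$. So $J$ is $G$-stable and contains $I^n$. Next,
define $J' \subset J$ by requiring that $J' \otimes \bar L^{kn-1}$ be generated by
the global sections of $J \otimes \bar L^{kn-1}$. By \eqref{eq:gen} and flat base
change, $\alpha^*(I^n) \subset \pr^*J'$. Hence $J' = J$.

Let $\bar X' := \Proj \bigoplus_{i \geq 0} J^i$ and $M := \cO(1)$. Then
$\bar X'$ is closed in some $\bar X \times \bP^N$, and $\cO_{\bP^N}(1)$ restricts
to $\pi^*\bar L^{kn-1} \otimes M$. Thus, $\pi^*\bar L^{kn} \otimes M$ is ample.
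This completion is adapted, since $\sigma_i^{kn}$ is a section of
$\cI J \otimes \bar L^{kn}$.
\end{proof}

For non-smooth $G$, the partial completions will only be $G$-normal, so we need
a replacement for Lemma \ref{lem:extend}. Assume that $S$ is reduced, $G$ has
connected fibers, and $X$ is horizontal and $G$-normal. We say that a line bundle
$L$ on $X$ is \emph{good} if the following holds after any \'etale base change of
finite type: for every regular multisection $Z$, every $G_K$-linearization of a
power of $B_Z(L)_K$ has a power which extends over $X$. Such extensions are
unique, so goodness can be checked on a finite $G$-stable open covering of $X$,
and \'etale locally on $S$. If $X$ is normal, every line bundle is good by Lemma
\ref{lem:extend}.

\begin{lemma}\label{lem:good}
With these assumptions, let $P$ be a smooth algebraic space over $S$ with
geometrically connected fibers, equipped with a $G$-action and a section $p_0$.
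If $\cL$ is a $G$-linearized line bundle on $P \times X$, then
$L := \cL|_{p_0 \times X}$ is good.
\end{lemma}

\begin{proof}
The assumptions are stable under \'etale base change. So consider a regular
multisection $Z_0$ over $S$ and a linearization $\theta_0$ of a power of
$B_{Z_0}(L)_K$. We take powers freely. Let $\cH$ be as in Lemma \ref{lem:multi},
with $G$ acting by conjugation. Set $W := P \times \cH$ and $w_0 := (p_0,[Z_0])$.
Let $G \times G$ act on $W \times X$ factor by factor. The line bundle $\cB$ on
$W \times X$ defined by
\[ \cB_{(p,Z,x)} := B_Z(\cL|_{p \times X})_x \]
is linearized for the diagonal subgroup.

Over $K$, it is also invariant under $e \times G$. This follows from Lemma
\ref{lem:field} (ii), applied to $(P \times X)_K$ with $G$ acting on $X$ alone.
(The smooth space $P_K$ is a scheme outside a closed subset of codimension at
least $2$, and isomorphisms of line bundles extend across that subset.) Choose an
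isomorphism $\theta$ expressing this invariance. Multiplying it by units on
$(G \times X)_K$ and on $(W \times X)_K$, we may assume that it restricts to
$\theta_0$ at $w_0$, and to the identity at $e$. Write
$(g_1,g_2) = (e,g_2g_1^{-1})(g_1,g_1)$ and compose $\theta$ with the diagonal
linearization. By Lemma \ref{lem:field} (i), this yields a
$(G \times G)_K$-linearization of $\cB_K$ which extends both. It suffices to
extend it over $W \times X$, for we may then restrict to $e \times G$ and
$w_0 \times X$.

As in Lemma \ref{lem:extend}, $\cB_K$ extends to a $G \times G$-linearized
coherent sheaf; let $\cB'$ be its bidual. For the diagonal action, $\cB$ and
$\cB'$ descend to the stack $[(W \times X)/G]$. This stack is smooth over $[X/G]$
with geometrically integral fibers, and hence normal. So $\cB' = \cB(E)$ for a
vertical Weil divisor $E$ on it. No component of $E$ dominates a component of
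$[X/G]$. Hence $E$ is the pull-back of a vertical Weil divisor on $[X/G]$. The
pull-back of $\cO(E)$ to $W \times X$ is therefore $G \times G$-linearized,
compatibly with its trivialization over $K$. So
$\cB = {\mathcal Hom}(\cO(E),\cB')$ carries the desired linearization.
\end{proof}

We now consider pairs $(X,L)$, with $L$ ample, of one of the following two types:
\begin{enumerate}
\item[(a)] $S$ is reduced, $G$ has connected fibers, $X$ is horizontal and
$G$-normal, and $L$ is good;
\item[(b)] $G$ is smooth and $X$ is normal.
\end{enumerate}
By \S\ref{subsec:conv}, it suffices to show that every such pair has a polarized
completion of the same type. We first do this locally.

\begin{proposition}\label{prop:local}
Let $S$ be affine, and $(X,L)$ of type {\rm (a)} or {\rm (b)}. Let
$\sigma_1,\ldots,\sigma_r \in H^0(X,L)$ have affine non-vanishing loci. Let
$S_0 \subset S$ be an open over which $X$ is proper, and $s$ a generic point of
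$S \setminus S_0$. Then over some \'etale neighborhood of $s$, there is a
polarized completion of the same type, adapted to all $\sigma_i$.
\end{proposition}

\begin{proof}
We replace $S$ with \'etale neighborhoods of $s$ as needed.

\emph{Type} (a). Choose a regular multisection $Z$ and set
$\tau := \tau_{Z^{\pm}}$. By Lemma \ref{lem:generic} and goodness, a power of
$B_Z(L)$ is linearizable. So $(\tau-1)^2L = 0$, and
$\tau^nL = L + n(\tau L - L)$. Choose $m \geq 2$ such that
$\pr^*L^m \otimes \alpha^*L^{-1}$ is ample relative to $G$. Taking the norm over
$(Z^{\pm})^{m-1}$, we see that
\[ mL - \tau^{m-1}L = (m-1)(2L - \tau L) \]
is ample. Moreover, $\tau(2L - \tau L) = L$. Thus, there is an ample line bundle
$L'$ such that $\N_{Z^{\pm}}(L')$ is a power of $L$.

Let $P := \cH \times \cH$, with $\cH$ as in Lemma \ref{lem:multi}. We equip it
with the action $g \cdot (Z_1,Z_2) = (Z_1g^{-1},gZ_2)$ and the section
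$p_0 := ([Z],[Z])$. The formula
\[ \cL_{(Z_1,Z_2,x)} := \N_{Z_1}(L')_x \otimes \N_{Z_2^{-1}}(L')_x \]
defines a $G$-linearized line bundle on $P \times X$. It is ample relative to $P$,
and restricts to a power of $L$ at $p_0$.

By \cite[6.3]{LMB}, the point $p_0(s)$ of $[P/G]$ lifts to a $\kappa(s)$-point of
an affine scheme $T$, smooth over $[P/G]$. Then $P \times_{[P/G]} T$ is a
$G$-torsor over $T$ and is smooth over $P$. We may assume that $p_0$ lifts to it.
Replace $P$ with the union of those connected components of the fibers of
$P \times_{[P/G]} T \to S$ that meet this lift. This is a $G$-stable open; replace
$T$ with its image, and $\cL$ with its pull-back. Now $P \to S$ is still smooth
with geometrically connected fibers and a section $p_0$, and $P \to T$ is a
$G$-torsor.

The groupoid $R := (P \times P)/G \rightrightarrows T$ is a presentation of $BG$,
and it is smooth with geometrically connected fibers. It acts on
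$Y := (P \times X)/G$. By descent of $\cL$ (see \cite[VIII.7.8]{SGA1}), $Y$ is a
quasi-projective $T$-scheme. It is normal, being smooth over $[X/G]$. Proposition
\ref{prop:groupoid} yields an $R$-equivariant completion $\bar Y$. It corresponds
to an algebraic space $\bar X$ with a $G$-action, containing $X$ as a
schematically dense open, such that $P \times \bar X = P \times_T \bar Y$. A power
of $\cL$ extends to a $G$-linearized line bundle $\bar\cL$ on $P \times \bar X$,
ample relative to $P$. Restricting to $p_0$, we see that $\bar X$ is a projective
scheme and a polarized completion of $(X,L)$.

Apply Lemma \ref{lem:adapt} and take the $G$-normalization. The resulting
completion is adapted, horizontal and $G$-normal. Its polarization is the
restriction at $p_0$ of the pull-back of $\bar\cL^a \otimes M$, and hence is good
by Lemma \ref{lem:good}.

\emph{Type} (b). The neutral component $G^0$ is an open normal subgroup scheme.
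By Proposition \ref{prop:groupoid} and Lemma \ref{lem:adapt}, there is a normal
adapted polarized completion $(\bar X,\bar L)$ for the action of $G^0$. We may
assume that $\bar L|_X = L$. Choose a finite \'etale multisection $Z$ which meets
every connected component of $G_s$. The open $G' := G^0Z$ contains $G_s$. After
shrinking $S$, it contains the images of $ZZ$ and $Z^{-1}$, and hence is a
subgroup scheme. As $s$ is a generic point of $S \setminus S_0$, we may also
assume that $G = G' \cup G_{S_0}$. Every completion equals $X$ above $S_0$, so it
suffices to extend the action of $G'$.

By the \emph{join} of finitely many completions, we mean the normalization of the
closure of $X$ in their product. Let $Y$ be a normal projective
$G^0$-equivariant completion. After a finite \'etale base change which splits
$Z$, each $z \in Z(S)$ yields a completion $z^*Y$, namely $Y$ with the embedding
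$x \mapsto zx$. It is $G^0$-equivariant and depends only on the coset $G^0z$.
Hence the join of the $z^*Y$ is $G'$-equivariant and dominates $Y$. It descends to
a projective $S$-scheme $Y^Z$, finite over the Weil restriction of
$Z \times Y \to Z$.

Let $Y := \bar X^Z$; it carries an ample extension of $\N_Z(L)$. Choose $a$ such
that $L^a \otimes \N_Z(L)^{-1}$ is ample, and a $G^0$-equivariant polarized
completion for this bundle. Its join $Y'$ with $Y$ carries an ample extension of
some $L^b$. Omitting pull-backs from the notation, we write this extension as
$\bar L^b(E)$, where $E$ is a Cartier divisor supported on the boundary. Then $E$
is ample relative to $Y$. On $Y'' := (Y')^Z$, the sum $E'$ of the divisors $z^*E$
is supported on the boundary. It is ample relative to $Y$, since $z^*Y = Y$, and
hence relative to $Y'$. So for some $c$, the line bundle $\bar L^m(cE + E')$ on
$Y''$ is ample for $m = bc$, and then for all $m \geq bc$. As the $\sigma_i$
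vanish on the boundary, this polarized completion is adapted for $m \gg 0$.
\end{proof}

We may now \emph{complete the proof of Theorem \ref{thm:proj}}. Let $(X,L)$ be of
type (a) or (b), and proper over an open $S_0 \neq S$, possibly empty. We will
embed $X$ as a schematically dense $G$-stable open in a pair $(X^+,L^+)$ of the
same type, proper over a strictly larger open. The theorem then follows by
noetherian induction.

Let $s$ be a generic point of $S \setminus S_0$. Cover $S$ by finitely many affine
opens $U_i$. After replacing $L$ with a power, choose finitely many sections
$\sigma_{ij}$ of $L$ over $X_{U_i}$ whose non-vanishing loci are affine and cover
$X_{U_i}$. By Proposition \ref{prop:local}, there is an \'etale neighborhood $S'$
of $s$ which maps to each $U_i$ containing $s$, with a polarized completion
$(\bar X',\bar L')$ over $S'$, of the same type and adapted to the corresponding
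$\sigma_{ij}$. Say $\bar L'$ extends $L^m$. After shrinking $S'$, the preimage of
$(S \setminus S_0)_{\rm red}$ in $S'$ maps isomorphically onto an open of
$(S \setminus S_0)_{\rm red}$ contained in the closure of $s$.

Let $S_1$ be the union of $S_0$ and the image of $S'$. The complement of the
diagonal in $S' \times S'$ lies above $S_0$, where $\bar X'$ coincides with
$X_{S'}$. So $(X_{S_0},L^m)$ and $(\bar X',\bar L')$ form a descent datum. It
yields a projective $G$-scheme $X_1$ over $S_1$ which contains $X_{S_1}$. Glue $X$
and $X_1$ along $X_{S_1}$. We obtain a scheme $X^+$ of finite type with a
$G$-action, proper over $S_1$, and a line bundle $L^+$ extending $L^m$.

We check that $L^+$ is ample on $X^+_{U_i}$; this also shows that $X^+$ is
separated. If $s \notin U_i$, then $X^+_{U_i} = X_{U_i}$. If $s \in U_i$, then the
$\sigma_{ij}^m$ extend to $X^+_{U_i}$ with the same affine non-vanishing loci, and
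these cover $X_{U_i}$. Any other point lies above a principal open
$(U_i)_a \subset S_1$. Above that open, a power of $L^+$ has a section whose
non-vanishing locus is affine and contains the point. Its product with a high
power of $a$ extends to $X^+_{U_i}$ with the same locus. So $L^+$ is ample.

Finally, $(X^+,L^+)$ is of the same type as $(X,L)$, since this can be checked on
$X$ and on $\bar X'$. This ends the proof.

\begin{remarks}\label{rem:sharp}
(i) For non-smooth $G$, there may be no normal equivariant completion. In
characteristic $p$, let $X$ be an affine curve of genus at least $2$ over an
algebraically closed field, \'etale over the affine line. The action of $\alpha_p$
by translations lifts to $X$. It does not extend to the normal completion, which
has no non-zero vector field.

(ii) Theorem \ref{thm:proj} does not hold for all flat group schemes. Let
$S = \Spec(\bZ)$, and let $G$ be the open subgroup scheme of $\mu_2$ obtained by
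removing the point $-1$ from the fiber at $3$. On $\bP^1$ over $\bZ[1/2]$, let
$\cE$ be the extension of $\cO(1)$ by $\cO(-1)$ whose class is $3$ times a
generator. Then $X := \bP(\cE)$ is smooth and quasi-projective over $S$. Its fiber
at $3$ is the Hirzebruch surface ${\mathbb F}_2$, and it equals
$\bP^1 \times \bP^1$ over $\bZ[1/6]$. So $G$ acts on $X$ by letting $-1$ exchange
the two factors.

Suppose that $X$ has a projective equivariant completion $\bar X$, with an ample
line bundle $L$ of bidegree $(a,b)$ on the generic fiber. Then $a \neq b$, since
the anticanonical class of the Hirzebruch surface is not ample. On the other hand,
$\bar X$ is flat over $\bZ_{(2)}$, and $-1$ acts on it by an automorphism $\iota$
which is the identity on the fiber at $2$. Hence
$(L \cdot \iota^*L) = (L \cdot L)$ on that fiber, and so on the generic fiber.
This reads $a^2 + b^2 = 2ab$, a contradiction.
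\end{remarks}

\end{document}
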